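\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Blow-up in every flow of finite energy]{Blow-up for the Patlak--Keller--Segel system in every incompressible flow of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Incompressible flows can prevent chemotactic blow-up when their amplitude is chosen after the initial density. This paper asks whether one prescribed flow can serve all densities of a given mass. We prove that no flow of finite energy can, however rough it is. For every such flow, every mass above $8\pi$ in two dimensions and every positive mass in three dimensions, some smooth datum of that mass blows up in finite time. More precisely, a flow that serves all data must have average speed at least of order $t^{-1/2}$ in every ball as $t\to0$. In two dimensions this is sharp: a single flow of speed $O(t^{-1/2})$ makes all solutions of the given mass global. The main difficulty is that the drift is far supercritical and may disperse a collapsing aggregate at any scale. We steer the collapse onto a Lebesgue point of the flow by a fixed point argument. In the plane, the construction uses Gaussian moments and a fourth moment identity, and needs neither a blow-up profile nor any derivative of the flow.
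\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and related results}
The subject of this paper is the advective Patlak--Keller--Segel system
\begin{equation}\label{eq:PKS}
\begin{cases}
\partial_tn+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\\
-\Delta c+c=n,\qquad n|_{t=0}=\nin,
\end{cases}
\end{equation}
for a cell density $n$ and a chemical concentration $c$ in dimension $d\in\{2,3\}$. The velocity $u$ is prescribed and divergence free. The domain $\Omega$ is $\R^d$, the torus $\T^d=\R^d/\mathbb Z^d$, or a domain with smooth compact boundary on which $n=c=0$.

Without a flow, blow-up occurs above mass $8\pi$ in the plane \cite{BDP} and at every mass in three dimensions. Kiselev and Xu \cite{KX} discovered that for each datum some incompressible flow makes the solution global. Suppression has since been proved for shear flows \cite{BH}, flows with small dissipation time \cite{IXZ} and hyperbolic flows \cite{HTZ}. For the system coupled to the Navier--Stokes equations it holds near Couette flow \cite{ZZZ} and, by recent work of Wang \cite{Wang}, near Taylor--Couette flow outside a disk. In these theorems the strength of the flow depends on the datum, and not only on its mass. In contrast, Hu, Kiselev and Yao \cite{HKY} showed that a planar Darcy flow driven by the cells themselves prevents blow-up for all data.

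It is natural to ask whether a flow fixed in advance can do the same, at least for data of a given mass. In other words, can stirring raise the critical mass? For smooth flows it cannot; see \cite[Theorem~8.5]{KX}, and Winkler \cite{Winkler} for Neumann conditions. There the velocity is a lower order term in a localized second moment identity. That argument does not reach the natural candidates, which are flows that mix ever faster at ever smaller scales. In the opposite direction, Wang, Wei and Zhang \cite{WWZ} obtained estimates independent of the velocity for masses up to $8\pi$ on $\R^2$.

\subsection{Rough incompressible flows}
A divergence-free field $u\in L^1_{\mathrm{loc}}([0,\infty)\times\Omega)$ is called \emph{admissible} if
\[
u\in(L^2+L^\infty)((t_0,t_1)\times\Omega)\qquad\text{for all }0<t_0<t_1<\infty .
\]
This class contains all bounded flows, all flows of finite energy such as Leray--Hopf solutions, and flows with a stronger singularity at $t=0$. A \emph{solution} on $[0,T)$ is a distributional solution $n\geq0$ such that, for every $\tau<T$,
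\[
n\in C([0,\tau];L^2)\cap L^2(0,\tau;H_0^1)\cap L^\infty(0,\tau;L^1\cap L^\infty).
\]

A drift in $L^q_tL^p_x$ is supercritical when $\frac2q+\frac dp>1$. For $L^2_{t,x}$ this sum is $1+\frac d2$. Supercritical divergence-free drifts can destroy continuity \cite{SVZ} and even local boundedness \cite{AD} for the linear equation. The known constructions of planar collapse \cite{HV,RS,CGMN,BDDM} rely on a detailed description of a concentrating profile, and such a description is not available here. To our knowledge, blow-up for \eqref{eq:PKS} has not previously been proved for any supercritical class of drifts.

\subsection{Main results}
The following local theory is proved in Appendix~\ref{app:local}.

\begin{proposition}[Local existence and uniqueness]\label{prop:local}
Let $u$ be admissible and $0\leq\nin\in L^1\cap L^\infty$. Then \eqref{eq:PKS} has a unique maximal solution on an interval $[0,T_*)$, and $\|n(t)\|_1\leq\|\nin\|_1$. If $T_*<\infty$, then $\|n(t)\|_2$ is unbounded on $[0,T_*)$. Suppose that a sequence of nonnegative data is bounded in $L^1\cap L^\infty$ and converges to $\nin$ in $L^2$, and let $\tau<T_*$. Then the corresponding solutions eventually exist beyond $\tau$ and converge to $n$ in $C([0,\tau];L^2)$.
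\end{proposition}

\begin{theorem}\label{thm:main}
Let $M>8\pi$ if $d=2$, and $M>0$ if $d=3$.
\begin{enumerate}
\item[(i)] \textbf{Blow-up in every flow of finite energy.} There is $\eps_0=\eps_0(\Omega,M)>0$ with the following property. Suppose that $u$ is admissible and that, for some ball $B\Subset\Omega$,
\begin{equation}\label{eq:slow}
\liminf_{\tau\to0}\frac1{\sqrt\tau\,|B|}\int_0^\tau\!\!\int_B|u|\,dxdt<\eps_0 .
\end{equation}
Then there are data $0\leq\nin\in C_c^\infty(\Omega)$ of mass $M$ with arbitrarily small blow-up time $T_*$. In particular, this holds whenever $u\in L^2(0,1;L^1(B))$.
\item[(ii)] \textbf{Suppression by a single singular flow.} Let $\Omega=\R^d$ or $\T^d$. There is an admissible flow, smooth in $x$ and depending only on $M$, such that
\[
\|u(t)\|_\infty\leq K_M\begin{cases}\min\{t,1\}^{-1/2},&d=2,\\ \min\{t,1\}^{-5/6},&d=3,\end{cases}
\]
and every solution with $\|\nin\|_1\leq M$ is global and bounded.
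\end{enumerate}
\end{theorem}

Thus, on $\T^2$, for any $M>8\pi$ and $1\leq p,q\leq\infty$, an admissible flow in $L^q(0,1;L^p)$ that prevents blow-up for all data of mass $M$ exists if and only if $q<2$. The spatial integrability plays no role.

Part (i) follows from a construction of blow-up at a prescribed point. Put
\[
U(y)=\frac{4(6+|y|^2)}{(2+|y|^2)^2},\qquad y\in\R^3 .
\]

\begin{theorem}\label{thm:point}
Let $M$ be as in Theorem~\ref{thm:main}, $0<\alpha\leq1$ and $\kappa>0$. There is $\eps=\eps(\Omega,M,\alpha,\kappa)>0$, and for each compact set $\mathcal K\subset\Omega$ there is $T_0>0$, such that the following holds. Let $x_0\in\mathcal K$ and $0<T\leq T_0$. Let $u$ be admissible, extended by zero to $t<0$, and suppose that
\begin{equation}\label{eq:Morrey}
\int_{T-r^2}^T\int_{B_r(x_0)}|u|\,dxdt\leq\eps\Big(\frac r{\sqrt T}\Big)^{\alpha}r^{d+1}\qquad\text{for }0<r\leq\frac{\sqrt T}{\eps}.
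\end{equation}
Then some $0\leq\nin\in C_c^\infty(\Omega)$ of mass $M$ has $T_*=T$, and its solution behaves as follows.
\begin{enumerate}
\item[(i)] \textbf{Collapse for $d=2$.} For every $r>0$,
\[
\liminf_{t\to T}\int_{B_r(x_0)}n(t)\geq8\pi,\qquad\sup_{t<T}\,(T-t)^{1+\kappa}\|n(t)\|_\infty<\infty .
\]
\item[(ii)] \textbf{Self-similar blow-up for $d=3$.} As $t\to T$,
\[
(T-t)\,n(t,x_0+\sqrt{T-t}\,\cdot)\to U\quad\text{in }L^2(\R^3).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Every admissible flow satisfies \eqref{eq:slow} after a shift of time by any $t_0>0$. Hence the flow in Theorem~\ref{thm:main}(ii) has to be timed to the release of the cells. For a steady admissible flow, \eqref{eq:Morrey} holds for all small $T$ as soon as $\int_{B_r(x_0)}|u|^2=O(r^{d-2+2\alpha})$. This is true for some $\alpha>0$ outside a set of Hausdorff dimension at most $d-2$, so every point outside that set is a blow-up point of some solution.
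\end{remark}

\begin{remark}
Admissibility is used for well-posedness only; merely integrable flows are treated in Remark~\ref{rem:L1}. In three dimensions we do not determine the optimal exponent in Theorem~\ref{thm:main}, which lies between $\frac12$ and $\frac56$.
\end{remark}

\noindent\textbf{Notation.}
\begin{itemize}
\item We write $\|\cdot\|_p$ for the spatial $L^p$ norm, $\jb y=(1+|y|^2)^{1/2}$ and $B_r=B_r(0)$. If $\Omega$ has no boundary, then $H_0^1=H^1$.
\item $\Gamma$ is the fundamental solution of $-\Delta$ on $\R^d$. The function $\chi$ is a smooth radial cutoff with $0\leq\chi\leq1$, equal to $1$ on $B_1$ and supported in $B_{3/2}$.
\item Densities are extended to $\R^d$ by zero. For this purpose the torus is identified with the unit cube centered at $x_0$.
\item $K$ and $O(\cdot)$ refer to constants that depend only on $\Omega$, $M$ and parameters already fixed. They never depend on $u$, $x_0$, $T$ or the small parameters $\sigma,\mu,\eta$.
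\end{itemize}

\section{Main ideas and proof of Theorem~\ref{thm:main}}
\subsection{Proof strategy and key estimates}
In similarity variables centered at $(T,x_0)$, condition \eqref{eq:Morrey} makes the drift exponentially small in $L^1_{\mathrm{loc}}$. It is then negligible in weak formulations, provided that the rescaled density grows at most at a small exponential rate. Away from $x_0$ only incompressibility is used.

\noindent\textbf{$\bullet$ Linear equations for moments.}
In the plane, a collapsing density is close to $8\pi\delta_0$ in similarity variables. We follow a Gaussian mass $a$, a center $p$, an excess mass $E$ and a truncated second moment $J$. They satisfy
\[
a'\approx a,\qquad E'\approx0,\qquad p'=\tfrac12p+O(J).
\]
The main error is the square of a first moment $L$. At a fixed time $L^2$ may be as large as $J$, which would be too much. A fourth moment identity shows that its time integral is $o(J)$; see Lemma~\ref{lem:gain}. Consequently $E$ decays more slowly than any prescribed exponential rate.

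\noindent\textbf{$\bullet$ No premature concentration.}
If the aggregate became much smaller than $\sqrt{T-t}$, a thin jet could carry it away. The moment bounds show that small balls contain mass at most $8\pi-E/K$. On the other hand, if a very small aggregate were present, its mass deficit would decay geometrically backward in time. This contradiction gives a density bound that is polynomial in $1/E$; see Lemma~\ref{lem:deficit}.

\noindent\textbf{$\bullet$ Three dimensions.}
Far from $x_0$, the flow may rearrange a perturbation of $U$ arbitrarily. It does not increase the $L^2$ norm, and rescaling contracts this norm. Over a long step, the effect of the flow is therefore no larger than that of the essential spectrum of the linearized evolution.

\noindent\textbf{$\bullet$ Choice of the datum.}
In both dimensions finitely many unstable quantities remain. They are removed by Brouwer's theorem.

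Several tools come from earlier work. The symmetrized weak formulation is that of Senba and Suzuki \cite{SS}. The bound on atoms in Lemma~\ref{lem:atoms} follows the localized second moment argument of mass quantization; see \cite{CLW} and its references. Gaussian moments were used for radial blow-up criteria in \cite{BZ}. The profile $U$ was found in \cite{BCKSV}, and perturbations of it were studied in \cite{GS,LZ}. The topological choice of data goes back to \cite{BK,MZ}. The proof of Theorem~\ref{thm:main}(ii) applies the dissipation time argument of \cite{KX,IXZ} at every scale.

\subsection{Proof of Theorem~\ref{thm:main}}
Part (ii) is proved in Section~\ref{sec:flow}. For part (i), let $B'$ be the ball concentric with $B$ of half its radius. Take $\eps$ and $T_0$ from Theorem~\ref{thm:point} with $\alpha=\kappa=1$ and $\mathcal K=\overline{B'}$. By \eqref{eq:slow}, there are arbitrarily small $\tau\leq T_0$ for which $v=|u|\mathbf 1_{(0,\tau)\times B}$ has integral at most $\eps_0\sqrt\tau|B|$. The parabolic maximal function
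\[
v^*(T,x_0)=\sup_{r>0}r^{-d-2}\int_{T-r^2}^T\int_{B_r(x_0)}v
\]
satisfies the weak $(1,1)$ inequality. Hence
\[
|\{v^*>\eps\tau^{-1/2}\}|\leq K\eps^{-1}\eps_0\tau|B|<\tau|B'|
\]
if $\eps_0$ is a small multiple of $\eps$. Some $(T,x_0)\in(0,\tau)\times B'$ therefore satisfies $v^*(T,x_0)\leq\eps T^{-1/2}$. For small $\tau$ the balls in \eqref{eq:Morrey} lie in $B$, so \eqref{eq:Morrey} holds and Theorem~\ref{thm:point} applies. If $u\in L^2(0,1;L^1(B))$, the limit in \eqref{eq:slow} is zero by the Cauchy--Schwarz inequality. \qed

\section{Scaling, a priori estimates and a fixed point lemma}
We use the standard bounds for the Green function $G\geq0$ of $1-\Delta$ on $\Omega$, and write $c=Gn$. First,
\begin{equation}\label{eq:G1}
|\nabla_xG(x,y)|\leq K\operatorname{dist}(x,y)^{1-d}.
\end{equation}
Second, there are $r_0,K_0>0$ depending on $\mathcal K$ such that $|\nabla_xG(x,y)-\nabla\Gamma(x-y)|\leq K_0$ for $x_0\in\mathcal K$, $x\in B_{r_0}(x_0)\subset\Omega$ and $y\in\Omega$.

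For $0<\ell\leq1$, the \emph{problem at scale $\ell$} is obtained by replacing $(n,c,u)$ with $(\ell^2n,c,\ell u)(t_0+\ell^2t,x_0+\ell x)$. Its elliptic equation is $-\Delta c+\ell^2c=n$, and we still denote its Green operator by $G$. Estimate \eqref{eq:G1} and the Sobolev and Nash inequalities hold uniformly in $\ell$. The second bound on $G$ holds on $B_{r_0/\ell}$ with constant $K_0\ell^{d-1}$. In particular, if the original mass is at most $M$, then
\begin{equation}\label{eq:G2}
|\nabla c-\nabla\Gamma*n|\leq K_0M\ell\qquad\text{in }B_{r_0/\ell}.
\end{equation}
For $t_0=T$ and $\ell=\lambda\sqrt T$, condition \eqref{eq:Morrey} gives, for the rescaled flow,
\begin{equation}\label{eq:Morrey2}
\int_{-R^2}^0\int_{B_R}|u|\leq\eps\lambda^\alpha R^{d+2}\qquad\text{for }1\leq R\leq(\eps\lambda)^{-1}.
\end{equation}

\begin{lemma}[Estimates independent of the flow]\label{lem:apriori}
Let $n$ solve the problem at scale $\ell$ on $[0,\tau]$, with original mass at most $M$. Let $\beta$ be convex, with $\beta'$ locally Lipschitz and $\beta(0)=\beta'(0)=0$. Then
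\begin{equation}\label{eq:convex}
\frac d{dt}\int\beta(n)\leq-\int\beta''(n)|\nabla n|^2+\int\big(n\beta'(n)-\beta(n)\big)n .
\end{equation}
Moreover, $\|n(t)\|_\infty\leq2\|n(0)\|_\infty$ for $t\leq(2\|n(0)\|_\infty)^{-1}$, and
\begin{equation}\label{eq:Moser}
\sup_{[0,\tau]}\|n\|_\infty\leq K\Big(1+\|n(0)\|_\infty+\sup_{[0,\tau]}\|n\|_2^{4/(4-d)}\Big),
\end{equation}
where $K$ is independent of $\tau$ and $\ell$.
\end{lemma}

\begin{proof}
Away from $t=0$ we have $nu\in L^2_{t,x}$, so $\partial_tn\in L^2_tH^{-1}$ and we may test with $\beta'(n)$. The function $\Phi=n\beta'(n)-\beta(n)\geq0$ lies in $H_0^1\cap W^{1,1}$. It is a limit of test functions in both norms, so $\int u\cdot\nabla\Phi=0$. Since $-\Delta c\leq n$, we obtain \eqref{eq:convex}. Taking $\beta(n)=n^p$ and letting $p\to\infty$ gives $\|n(t)\|_\infty\leq\|n(0)\|_\infty\exp\int_0^t\|n\|_\infty$, which implies the second claim.

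For \eqref{eq:Moser}, put $b=1+\sup_t\|\nabla c\|_\infty$ and $m_p=\sup_t\|n\|_p$. For $p\geq4$,
\[
\frac d{dt}\|n\|_p^p\leq-\|\nabla n^{p/2}\|_2^2+p^2b^2\|n\|_p^p .
\]
Nash's inequality $\|h\|_2^{2+4/d}\leq K\|h\|_{H^1}^2\|h\|_1^{4/d}$ yields $m_p\leq\max\{\|n(0)\|_p,(Kpb)^{d/p}m_{p/2}\}$. Iteration over $p=4,8,\dots$ gives $m_\infty\leq K(\|n(0)\|_\infty+b^{d/2}m_2)$. By \eqref{eq:G1}, $b\leq1+Km_\infty^{1/2}$ if $d=2$, and $b\leq1+Km_2^{2/3}m_\infty^{1/3}$ if $d=3$. Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:shoot}
Let $X$ be a finite-dimensional normed space, $D\subset X$ nonempty, compact and convex, $\Lambda\in GL(X)$, and $\xi_0:D\to X$ continuous. For $k\geq0$, let $\mathcal F_k$ be a closed set contained in the relative interior of $\mathcal G_k\subset D$. Let $r_k:\mathcal G_k\to X$ be continuous, with $\sum_k\sup|\Lambda^{-k-1}r_k|<\infty$. Call numbers $\omega_k\in[0,1]$ \emph{weights for $\theta$} if $\omega_k=1$ when $\theta\in\mathcal F_k$ and $\omega_k=0$ when $\theta\notin\mathcal G_k$. Assume that
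\begin{equation}\label{eq:selfmap}
\theta-\xi_0(\theta)-\sum_{k\geq0}\omega_k\Lambda^{-k-1}r_k(\theta)\in D
\end{equation}
for all $\theta\in D$ and all weights for $\theta$. Then there are $\theta\in D$ and weights for $\theta$ with the following property. If $\theta\in\mathcal F_j$ and $\xi_{j+1}=\Lambda\xi_j+r_j(\theta)$ for all $j<k$, where $\xi_0=\xi_0(\theta)$, then
\begin{equation}\label{eq:tail}
\xi_k=-\sum_{j\geq k}\omega_j\Lambda^{k-j-1}r_j(\theta).
\end{equation}
\end{lemma}

\begin{proof}
By Urysohn's lemma the weights can be chosen continuous in $\theta$. Then \eqref{eq:selfmap} defines a continuous map of $D$ into itself. At a fixed point, \eqref{eq:tail} holds for $k=0$, and the general case follows by induction.
\end{proof}

\section{Moment estimates in the plane}\label{sec:moments}
\subsection{Approximate solutions}
Let $d=2$ and $0<\eta<1$. A bounded function $0\leq n\in C(I;L^2(\R^2))$ of mass at most $M$ is an \emph{$\eta$-solution} on the interval $I$ if, for some vector field $v$,
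\[
\partial_tn+\nabla\cdot(nv)=\Delta n-\nabla\cdot(n\nabla\Gamma*n)\quad\text{in }I\times B_{2/\eta},\qquad\int_I\int_{B_{2/\eta}}n|v|\leq\eta .
\]
It is then an $\eta'$-solution for $\eta\leq\eta'<1$. If $|x_1|\leq1/\eta$ and $\eta<r\leq\frac12$, then $r^2n(t_1+r^2t,x_1+rx)$ is an $(\eta/r)$-solution. Define
\[
\Theta_\varphi(x,y)=\frac{(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))}{|x-y|^2},\qquad
Q[\varphi,n]=\int n\Delta\varphi-\frac1{4\pi}\iint\Theta_\varphi\,n(x)n(y).
\]
Note that $|Q[\varphi,n]|\leq K\|D^2\varphi\|_\infty$. Symmetrization gives, for $|t_2-t_1|\leq1$,
\begin{equation}\label{eq:weak}
\Big[\int n\varphi\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\int n\,\partial_t\varphi+Q[\varphi,n]\Big)dt+O(\eta)
\end{equation}
whenever $\varphi$, $\partial_t\varphi$, $\nabla\varphi$ and $D^2\varphi$ are $O(\jb x^{-1})$. Indeed, $\chi(\eta x)\varphi$ is an allowed test function, and the remainder contributes $O(\eta)$ to each term.

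\begin{lemma}\label{lem:atoms}
Let $n_j$ be $\eta_j$-solutions on $[-1,0]$, with $\eta_j\to0$ and $n_j(0)\to\nu$ vaguely. Then every atom of $\nu$ has mass at least $8\pi$. If $\nu\neq0$ is supported on a line, then $\nu$ has an atom.
\end{lemma}

\begin{proof}
Let $0\leq\varphi\in C_c^\infty$ satisfy $\int\varphi\,d\nu=0$, and suppose that $\Theta_\varphi$ has an extension that is continuous $\nu\otimes\nu$-almost everywhere. We claim that $Q[\varphi,\nu]\leq0$. By \eqref{eq:weak}, $n_j(t)\to\nu$ vaguely as $j\to\infty$ and $t\to0$. Since $\Theta_\varphi$ is bounded and vanishes at infinity, $Q[\varphi,n_j(t)]\to Q[\varphi,\nu]$. If this limit were positive, then $Q[\varphi,n_j(t)]\geq h$ on $[-h,0]$ for some $h>0$ and all large $j$. Then \eqref{eq:weak} would give $\int\varphi\,d\nu\geq h^2$, a contradiction.

If $\nu$ has no atoms and is supported on $\{x_2=0\}$, take $\varphi=x_2^2\chi(x/R)$. Its gradient vanishes on the line, so $Q[\varphi,\nu]=2\int\chi(x/R)\,d\nu$. Hence $\nu=0$. Other lines are treated in the same way.

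If $\nu=m\delta_0$ with $m>0$, take $\varphi=|x|^2\chi$. Then $\Theta_\varphi=2$ near $(0,0)$ and $Q[\varphi,\nu]=4m-m^2/2\pi$, so $m\geq8\pi$. A general atom reduces to this case by rescaling $n_j$ around it with factors that tend to zero sufficiently slowly.
\end{proof}

\subsection{Evolution of the moments}
Let $n$ be an $\eta$-solution on $[-1,-e^{-S}]$, where $0<S\leq1$, and put
\[
W(s,y)=e^{-s}n(-e^{-s},e^{-s/2}y),\qquad 0\leq s\leq S .
\]
If $D^j\varphi=O(\jb y^{-1-j})$ for $j\leq2$, then \eqref{eq:weak} becomes
\begin{equation}\label{eq:weakW}
\Big[\int W\varphi\Big]_{s_1}^{s_2}=\int_{s_1}^{s_2}\Big(Q[\varphi,W]+\frac12\int Wy\cdot\nabla\varphi\Big)ds+O(\eta).
\end{equation}
With $g(y)=e^{-|y|^2/4}$ and $l(y)=|y|\jb y^{-2}$, define
\begin{gather*}
a=\int Wg-8\pi,\qquad E=\int W\Big(1+\frac{|y|^2}4\Big)g-8\pi,\qquad p=\int Wy\chi,\\
J=\int W|y|^2\jb y^{-3},\qquad L=\int Wl .
\end{gather*}
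We have $0\leq E-a\leq KJ$ and $L^2\leq MJ$.

\begin{lemma}\label{lem:linear}
Let $\varphi(y)=f(|y|^2)$, where $f^{(j)}(z)=O((1+z)^{-1/2-j})$ for $j\leq2$. Put $\mathcal Lf=4zf''+(z-4)f'$. Then
\[
Q[\varphi,W]+\frac12\int Wy\cdot\nabla\varphi=\int W\,\mathcal Lf(|y|^2)-8\pi\mathcal Lf(0)+O(L^2+a^2).
\]
\end{lemma}

\begin{proof}
Let $k(x)=2f'(|x|^2)$, and let $h$ be the divided difference of $f'$ at $|x|^2$ and $|y|^2$. Let
\[
H(x,y)=\frac{(x_1y_2-x_2y_1)^2}{|x-y|^2}\leq\min\{|x|^2,|y|^2\}
\]
be the squared distance from the origin to the line through $x$ and $y$. Since $(|x|^2-|y|^2)^2=|x-y|^2(|x+y|^2-4H)$, a direct computation gives
\begin{equation}\label{eq:Theta}
\Theta_\varphi(x,y)=k(x)+h\,\big(2x\cdot y+2|y|^2-4H(x,y)\big).
\end{equation}
Let $|y|\leq|x|$. Then $|h|\leq K\jb x^{-2}\jb y^{-2}$, so the last term in \eqref{eq:Theta} is $O(l(x)l(y))$. Also,
\[
k(x)(1-g(y))-g(x)\big(k(y)-k(0)g(y)\big)=O\big(\jb x^{-3}|y|^2\jb y^{-2}\big)=O(l(x)l(y)).
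\]
Therefore
\[
\Theta_\varphi(x,y)=k(x)g(y)+g(x)k(y)-k(0)g(x)g(y)+O(l(x)l(y)),
\]
and by symmetry this holds for all $x\neq y$. Using $\int Wg=8\pi+a$ and $\int W(k-k(0)g)=O(L)$, we find
\[
\iint\Theta_\varphi W(x)W(y)=16\pi\int Wk-64\pi^2k(0)+O(L^2+a^2).
\]
Finally, $\Delta\varphi=4zf''+4f'$, $\frac12y\cdot\nabla\varphi=zf'$ and $\mathcal Lf(0)=-4f'(0)$.
\end{proof}

One checks that $\mathcal Le^{-z/4}=e^{-z/4}$ and $\mathcal L[(1+\frac z4)e^{-z/4}]=0$. For $f=z(1+z)^{-3/2}$, the function $\mathcal Lf+4e^{-z/4}$ vanishes at $0$ and is asymptotic to $-f/2$ at infinity. It is therefore $O(f)$ and at most $-f/4+Kze^{-z/4}$. For $\varphi=y_i\chi$, the kernel $\Theta_\varphi$ vanishes on $B_1\times B_1$ and is $O(1/\max\{|x|,|y|\})$ elsewhere, so $Q[\varphi,W]=O(J)$. Hence the following relations hold in integrated form, with additional errors $O(\eta)$:
\begin{equation}\label{eq:ODE}
\begin{gathered}
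a'=a+O(L^2+a^2),\qquad E'=O(L^2+a^2),\qquad p'=\tfrac12p+O(J),\\
J'=O(J+|a|),\qquad J'\leq-\tfrac14J+K(|E|+|a|+L^2).
\end{gathered}
\end{equation}

Suppose now that
\begin{equation}\label{eq:small}
\eta=\sigma^2,\qquad|a|+|p|+J\leq\sigma\quad\text{at some point of }[0,S].
\end{equation}
Gronwall's inequality, in both time directions, gives $|a|+|p|+J+L^2\leq K\sigma$ on $[0,S]$. The next lemma improves the bound on $L^2$.

\begin{lemma}\label{lem:gain}
Under \eqref{eq:small}, $\int_0^SL^2\,ds=o(\sigma)$ as $\sigma\to0$, uniformly in $n$ and $S$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The fourth moment.}
For $\sigma^{1/3}\leq\rho\leq\sigma^{1/6}$, take $\varphi=|y|^4\chi(y/\rho)$ and put
\[
q_\rho=\int_{B_1\setminus B_\rho}W,\qquad A_\rho=\iint_{B_\rho\times B_\rho}H(x,y)W(x)W(y).
\]
On $B_\rho\times B_\rho$, identity \eqref{eq:Theta} reads $\Theta_\varphi=4|x|^2+4|y|^2+4x\cdot y-8H$. Moreover, $|\Theta_\varphi|\leq K\rho^2/\max\{1,|x|,|y|\}$ everywhere. Hence
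\[
Q[\varphi,W]=\frac2\pi A_\rho+\frac2\pi\Big(8\pi-\int_{B_\rho}W\Big)\int_{B_\rho}W|y|^2-\frac1\pi\Big|\int_{B_\rho}Wy\Big|^2+O\big(\rho^2(q_\rho+\sigma)\big).
\]
The bounds on $a$, $p$ and $J$ give $\int_{B_\rho}W=8\pi+O(q_\rho+\sigma)$ and $\int_{B_\rho}Wy=O(\sigma/\rho)$. The other terms of \eqref{eq:weakW} are $O(\rho^2\sigma+\sigma^2)$. Thus
\[
\int_0^SA_\rho\,ds\leq K\int_0^S\rho^2q_\rho\,ds+K\sigma^{4/3}.
\]
The quantity $A_\rho$ increases with $\rho$, and the sum of $\rho^2q_\rho$ over dyadic $\rho$ is at most $KJ$. Averaging over the dyadic values in $[\sigma^{1/3},\sigma^{1/6}]$ yields
\begin{equation}\label{eq:log}
\int_0^SA_{\sigma^{1/3}}\,ds\leq\frac{K\sigma}{|\log\sigma|}.
\end{equation}

\noindent\textbf{Step 2. Compactness.}
Suppose that the lemma fails along a sequence $\sigma_j\to0$. Since $L^2\leq K\sigma_j$, there is $b>0$ such that $L^2\geq b\sigma_j$ on a set of times of measure at least $b$. By \eqref{eq:log}, this set contains a time $s_j\geq b/2$ at which $A_{\sigma_j^{1/3}}=o(\sigma_j)$. Let $\nu$ be a subsequential vague limit of $\sigma_jW_j(s_j,\sqrt{\sigma_j}\,\cdot)$. These functions are the final values of $O(\sigma_j^{3/2})$-solutions on $[-1,0]$, so Lemma~\ref{lem:atoms} applies to $\nu$.

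For fixed $R$ and large $j$, the bound on $J$ gives
\[
\int_{|y|>R\sqrt{\sigma_j}}W_jg\leq\frac K{R^2},\qquad\int_{|y|>R\sqrt{\sigma_j}}W_jl\leq\frac{K\sqrt{\sigma_j}}R .
\]
We may therefore pass to the limit in $a$, $p/\sqrt{\sigma_j}$ and $L/\sqrt{\sigma_j}$, and obtain
\[
\nu(\R^2)=8\pi,\qquad\int y\,d\nu=0,\qquad\int|y|\,d\nu\geq\sqrt b .
\]
Since $H$ is homogeneous of degree two and continuous off the diagonal, it vanishes at each pair of distinct points of $\operatorname{supp}\nu$. So $\nu$ is supported on a line. By Lemma~\ref{lem:atoms} it has an atom of mass at least $8\pi$. Hence $\nu=8\pi\delta_0$, which contradicts $\int|y|\,d\nu>0$.
\end{proof}

Integrating \eqref{eq:ODE} with the help of Lemma~\ref{lem:gain} gives the following.

\begin{proposition}\label{prop:step}
There is $K_*=K_*(M)\geq1$ such that, under \eqref{eq:small} and for $0\leq s\leq S$,
\begin{gather*}
|a(s)-e^sa(0)|+|E(s)-E(0)|=o(\sigma),\\
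|p(s)-e^{s/2}p(0)|\leq K_*\big(J(0)+|a(0)|\big)+o(\sigma),\\
J(s)\leq e^{-s/4}J(0)+K_*\big(|E(0)|+|a(0)|\big)+o(\sigma),
\end{gather*}
uniformly as $\sigma\to0$.
\end{proposition}

\subsection{A mass deficit prevents concentration}

\begin{lemma}\label{lem:deficit}
Let $0<\gamma<1$, and let $\mu>0$ be small in terms of $\gamma$ and $M$. Let $n$ be a $\mu^8$-solution on $[-\mu^5,0]$ such that, at all times,
\[
\int_{B_{\gamma\mu}(x)}n\leq8\pi-\gamma\mu\quad(x\in\R^2),\qquad\int_{B_1(x)}n\leq1\quad(|x|\geq4).
\]
Then $\int_{B_{\mu^5}(x)}n(0)<\gamma$ for $|x|\leq4$.
\end{lemma}

\begin{proof}
Define the deficit at scale $r$ by
\[
\mathfrak d(t,r)=8\pi-\max_{x\in\R^2}\int n(t,y)\,g\Big(\frac{y-x}r\Big)dy .
\]
The first hypothesis gives
\begin{equation}\label{eq:dlow}
\mathfrak d(t,r)\geq\gamma\mu/2\qquad\text{for }r\leq\mu^3 .
\end{equation}
We claim that there is $\sigma_1=\sigma_1(M)\in(0,1)$ such that
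\begin{equation}\label{eq:half}
\mathfrak d\big(t-(e-1)r^2,\sqrt e\,r\big)\leq\tfrac12\mathfrak d(t,r)
\end{equation}
whenever $\mu^{9/2}\leq r\leq\mu^3$, $-\mu^6\leq t\leq0$ and $\mathfrak d:=\mathfrak d(t,r)\leq\sigma_1$.

Let $x$ be a maximizer. By the second hypothesis, $|x|\leq4$. The function
\[
(t',x')\mapsto er^2n(t+r^2+er^2t',x+\sqrt e\,rx')
\]
is a $\mu^{7/2}$-solution on $[-1,-e^{-1}]$, and $\mu^{7/2}\leq\mathfrak d^2$. Its similarity form satisfies $W(1,y)=r^2n(t,x+ry)$. At $s=1$ we thus have $a=-\mathfrak d$ and $\int Wyg=0$. The ball of radius $R=\gamma\mu/r\geq\gamma\mu^{-2}$ carries $W$-mass at most $8\pi$, so
\[
J(1)\leq K\int_{B_R}W(1-g)+\frac MR\leq K\mathfrak d+\frac KR\leq K\mathfrak d .
\]
Also, $|p(1)|=|\int Wy(\chi-g)|\leq KJ(1)$. Proposition~\ref{prop:step} with $\sigma=K\mathfrak d$ gives $-a(0)=e^{-1}\mathfrak d+o(\mathfrak d)$. This is at most $\mathfrak d/2$ if $\sigma_1$ is small, and \eqref{eq:half} follows.

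Suppose that the conclusion fails along a sequence $\mu\to0$. Rescale by the factor $\mu^{9/2}$ around the center of the offending ball. Every vague limit at time $0$ has an atom at the origin, whose mass is at least $8\pi$ by Lemma~\ref{lem:atoms}. Hence $\mathfrak d(0,\mu^{9/2})\leq\sigma_1$ for small $\mu$. We can now apply \eqref{eq:half} exactly $\lfloor3|\log\mu|\rfloor$ times, with scales at most $\mu^3$ and times in $[-\mu^6,0]$. The final deficit is at most $2\mu^{3\log2}\leq2\mu^2$, which contradicts \eqref{eq:dlow}.
\end{proof}

\section{Collapse in two dimensions}\label{sec:2d}
This section proves Theorem~\ref{thm:point} for $d=2$. We work at scale $\sqrt T$, so that the target point is $(t,x)=(1,0)$, and set
\[
W(s,y)=e^{-s}n(1-e^{-s},e^{-s/2}y),\qquad n^{(k)}(t,x)=e^{-k}n(1+e^{-k}t,e^{-k/2}x).
\]
The similarity form of $n^{(k)}$ in the sense of Section~\ref{sec:moments} is $W(k+\cdot)$. A subscript $k$ on a moment denotes its value at $s=k$.

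\subsection{Constants and initial data}
Let $K_1=30K_*$ and $K_2=4K_*(K_1+2)$. Choose $K_3\geq1$ such that
\begin{equation}\label{eq:K3}
\tfrac14|y|^2g\leq(8K_1)^{-1}|y|^2\jb y^{-3}+K_3(g-g^2),
\end{equation}
and put
\[
\eps_1=\frac1{16K_3},\qquad\delta=\frac{\min\{\alpha,\kappa\}}{100},\qquad\eps_2=\frac{\min\{\eps_1,\delta\}}2,\qquad\mu_s=\frac\sigma8e^{-\delta s}.
\]
We choose $\sigma$ small, then $\eps$ small, and finally $T_0$ small. Only $T_0$ depends on $r_0$ and $K_0$.

Fix a radial probability density $\zeta\in C_c^\infty(\R^2)$ with $\int|x|^2\zeta=\frac1{2\pi}$. For $\theta=(\theta_0,\theta')$ in
\[
D=\{|\theta_0|\leq\sigma/2,\ |\theta'|\leq2K_2\sigma\}\subset\R\times\R^2,
\]
take the datum
\[
n(0,x)=\frac{8\pi+\sigma+\theta_0}{\sigma}\,\zeta\Big(\frac{x-\theta'/8\pi}{\sqrt\sigma}\Big)+n_b(x).
\]
In the original variables, $n_b$ is the multiple of a fixed probability density in $C_c^\infty(\Omega)$ that makes the total mass $M$. After rescaling, $0\leq n_b\leq KT$. For small $T_0$, Taylor expansion gives
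\begin{equation}\label{eq:init}
(a_0,p_0)=\theta+O(\sigma^2),\qquad E_0=\sigma+\theta_0+O(\sigma^2),\qquad J_0=4\sigma+O(\sigma^2).
\end{equation}
Put $f=(n-\sigma)_+$ and $Y=\|f\|_2^2$. Inequality \eqref{eq:convex}, applied to approximations of $(n-\sigma)_+$, shows that $\int f$ grows at rate at most $\sigma M$. Hence, as long as the solution exists and $t<1$,
\begin{equation}\label{eq:fmass}
\int f\leq8\pi+K\sigma,\qquad\text{and consequently}\qquad E\leq K\sigma .
\end{equation}

Consider the conditions
\begin{equation}\label{eq:H}
E_j\geq\mu_j/\lambda,\qquad|a_j|\leq\lambda\eps_1E_j,\qquad|p_j|\leq\lambda K_2E_j,\qquad J_j\leq\lambda K_1E_j .
\end{equation}
Let $\mathcal G_k$ be the set of $\theta\in D$ whose solution exists beyond $s=k$ and satisfies \eqref{eq:H} with $\lambda=1$ for $0\leq j\leq k$. Define $\mathcal F_k$ in the same way with $\lambda=\frac12$.

\subsection{One step of the evolution}

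\begin{proposition}\label{prop:2d}
If $\theta\in\mathcal G_k$, then the solution exists beyond $s=k+1$. For $0\leq s\leq k+1$,
\begin{equation}\label{eq:Y}
Y(1-e^{-s})<e^s\mu_s^{-10}
\end{equation}
and $E(s)>0$. Moreover,
\begin{equation}\label{eq:rec}
\begin{gathered}
|a_{k+1}-ea_k|+|E_{k+1}-E_k|\leq\eps_2E_k,\\
|p_{k+1}-\sqrt e\,p_k|\leq\tfrac14K_2E_k,\qquad J_{k+1}\leq e^{-1/4}J_k+3K_*E_k .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
By induction on $k$, and since $Y(0)\leq K/\sigma$, we may assume \eqref{eq:Y} on $[0,k]$. Let $s_1\in(k,k+1]$ be maximal such that the solution exists and satisfies \eqref{eq:Y} on $[0,s_1)$. Since $\|n\|_2^2\leq2Y+2\sigma M$, the solution exists beyond $s_1$, and \eqref{eq:Moser} gives
\begin{equation}\label{eq:Winf}
\|W(s)\|_\infty\leq K\mu_s^{-10}\qquad(0\leq s\leq s_1).
\end{equation}

\noindent\textbf{Step 1. The flow is negligible.}
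Let $j\leq k$ and $R=2\mu_j^{-8}$. Consider $n^{(j)}$ for the times with $\max\{j-1,0\}\leq s\leq\min\{j+1,s_1\}$, and take $v=u+\nabla c-\nabla\Gamma*n$ at the corresponding scale. Since $Re^{-j/2}\leq2\mu_0^{-8}$, both \eqref{eq:G2} and \eqref{eq:Morrey2} apply on $B_R$. Together with \eqref{eq:Winf} they give
\[
\int\!\!\int_{B_R}n^{(j)}|v|\leq K(\eps+K_0\sqrt T)\,\mu_j^{-42}e^{-\alpha j/2}\leq\mu_j^8,
\]
because $50\delta\leq\alpha/2$. Thus $n^{(j)}$ is a $\mu_j^8$-solution on this interval.

Apply Proposition~\ref{prop:step} to $n^{(j)}$, with $(1+K_1+K_2)E_j$ in place of its small parameter. By \eqref{eq:fmass}, its error terms are at most $\eps_2E_j$. For $0\leq s\leq s_1$ we obtain
\begin{equation}\label{eq:cont}
\tfrac12\mu_k\leq E\leq K\sigma,\qquad|a|\leq4\eps_1E,\qquad|p|\leq2K_2E,\qquad J\leq2K_1E .
\end{equation}
We also obtain \eqref{eq:rec} if $s_1=k+1$. It remains to show that \eqref{eq:Y} is strict at $s_1$.

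\noindent\textbf{Step 2. Mass of small balls.}
By \eqref{eq:cont}, $\int_{B_1}W\geq8\pi-K\sigma$. Hence \eqref{eq:fmass} gives
\begin{equation}\label{eq:outside}
\int_{|y|>1}(W-\sigma e^{-s})_+\leq K\sigma .
\end{equation}
Integrating \eqref{eq:K3} against $W$ gives $\int W(g-g^2)\geq E/(2K_3)=8\eps_1E$. Therefore
\begin{equation}\label{eq:g2}
\int Wg^2\leq8\pi-4\eps_1E .
\end{equation}
We claim that
\begin{equation}\label{eq:ball}
\int_{B_E(y_1)}W\leq8\pi-\eps_1E\qquad\text{for all }y_1\in\R^2,\ 0\leq s\leq s_1 .
\end{equation}
Suppose that a ball violates this. Then $|y_1|\leq2$ by \eqref{eq:outside}, and $|y_1|\leq K\sqrt E$ by the bound on $J$. So $g\geq1-KE$ on the ball, and the bound on $a$ shows that the integral of $Wg$ over its complement is at most $KE$. The bound on $p$ now improves the estimate to $|y_1|\leq KE$. It follows that $\int Wg^2\geq8\pi-\eps_1E-KE^2$, contrary to \eqref{eq:g2}.

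\noindent\textbf{Step 3. The $L^2$ bound is not attained.}
Suppose that equality holds in \eqref{eq:Y} at $s_1$. Put $t_1=1-e^{-s_1}$ and $\rho=Y(t_1)^{-1/2}$, and let $m(t)$ be the supremum of $\int_Bf(t)$ over balls $B$ of radius $\rho$. By \eqref{eq:convex}, and by the Gagliardo--Nirenberg inequality on squares of side comparable to $\rho$,
\[
Y'\leq-2\|\nabla f\|_2^2+\int f^3+K(1+Y),\qquad\int f^3\leq Km(t)\big(\|\nabla f\|_2^2+\rho^{-2}Y\big).
\]
Nash's inequality gives $Y^2\leq K(\|\nabla f\|_2^2+Y)$. Fix $\gamma\leq\eps_1/2$ small in terms of these constants. If $m(t_1)\leq\gamma$, then $Y'<0$ almost everywhere near $t_1$. This is impossible because $Y(t)<Y(t_1)$ for $t<t_1$. Hence some ball of radius $\rho$ carries $f(t_1)$-mass at least $\gamma$. By \eqref{eq:outside} it meets $\{|y|\leq1\}$. In the variables of $n^{(k)}$, its center lies in $B_2$ and its radius is at most $\mu_k^5$.

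By Step~1, \eqref{eq:outside} and \eqref{eq:ball}, the function $n^{(k)}$ satisfies the hypotheses of Lemma~\ref{lem:deficit} with $\mu=\mu_k$ on the time interval of length $\mu_k^5$ that ends at $s=s_1$. This interval is available also when $k=0$. Indeed, Lemma~\ref{lem:apriori} gives $Y\leq K/\sigma$ for $t\leq\sigma/K$, so $t_1\geq\sigma/K$. Lemma~\ref{lem:deficit} excludes the ball just found, and the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:point} for $d=2$}
By Propositions~\ref{prop:local} and~\ref{prop:2d} and induction on $k$, the set $\mathcal F_k$ is closed and lies in the relative interior of $\mathcal G_k$. We apply Lemma~\ref{lem:shoot} with
\[
\xi_k=(a_k,p_k),\qquad\Lambda=\operatorname{diag}(e,\sqrt e,\sqrt e),\qquad r_k=\xi_{k+1}-\Lambda\xi_k .
\]
On $\mathcal G_k$, the function $r_k$ is continuous and $|r_k|\leq K\sigma$. If $\theta\in\mathcal G_j$ and $k\leq j$, then $E_j\leq1.01^{j-k}E_k$ by \eqref{eq:rec}. Hence, for any weights, the two components of the series in \eqref{eq:tail} are bounded by
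\begin{equation}\label{eq:series}
\eps_2E_k\qquad\text{and}\qquad\tfrac12K_2E_k .
\end{equation}
For $k=0$, this and \eqref{eq:init} give \eqref{eq:selfmap}. Let $\theta$ be the point given by the lemma.

We show that $\theta\in\mathcal F_k$ for every $k$. Suppose that $\theta\in\mathcal F_j$ for $j<k$. The conditions $E_k\geq2\mu_k$ and $J_k\leq15K_*E_k$ follow from \eqref{eq:init} if $k=0$. If $k\geq1$, they follow from \eqref{eq:rec}, because $1-\eps_2\geq e^{-\delta}$ and $15e^{-1/4}+3\leq15(1-\eps_2)$. The conditions on $a_k$ and $p_k$ follow from \eqref{eq:tail} and \eqref{eq:series}.

The solution therefore exists on $[0,1)$, and \eqref{eq:Winf} gives the stated bound on $\|n\|_\infty$. We have $E(s)>0$ for all $s$, and the weight $(1+|y|^2/4)g$ is at most $1$ and vanishes at infinity. Hence mass at least $8\pi$ concentrates at the origin as $t\to1$. In particular, $T_*=T$ in the original variables. \qed

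\section{Self-similar blow-up in three dimensions}\label{sec:3d}
\subsection{The linearized evolution}
Let $N(t,x)=(1-t)^{-1}U(x/\sqrt{1-t})$. Then $\nabla\Gamma*N=-4x/(2(1-t)+|x|^2)$ and $\partial_tN=\Delta N-\nabla\cdot(N\nabla\Gamma*N)$. The linearization at $N$ is
\begin{equation}\label{eq:lin}
\partial_t\zeta=\Delta\zeta-\nabla\cdot\mathcal B\zeta,\qquad\mathcal B\zeta=\zeta\,\nabla\Gamma*N+N\,\nabla\Gamma*\zeta .
\end{equation}
Since $\|\nabla\Gamma*\zeta\|_6\leq K\|\zeta\|_2$, the operator $\mathcal B$ is bounded on $L^2(\R^3)$ for $t<1$. So \eqref{eq:lin} is well posed in $L^2$. For $0<q<1$ put
\[
t_q=1-q^2,\qquad\mathcal R_qh=q^2h(q\,\cdot),\qquad\mathcal A_q\zeta(0)=\mathcal R_q\zeta(t_q).
\]
Then $\|\mathcal R_qh\|_2=q^{1/2}\|h\|_2$, and $\mathcal A_{qq'}=\mathcal A_q\mathcal A_{q'}$ by self-similarity.

If $\zeta_j(0)\rightharpoonup0$ in $L^2$, then $\zeta_j\to0$ in $L^2(0,t_q;L^2_{\mathrm{loc}})$ by the Aubin--Lions lemma. The decay of $N$ and $\nabla\Gamma*N$ then gives $\mathcal B\zeta_j\to0$ in $L^2_{t,x}$. Hence $\mathcal A_q-\mathcal R_qe^{t_q\Delta}$ is compact, and the essential spectral radius of $\mathcal A_q$ is at most $q^{1/2}$.

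\begin{lemma}\label{lem:3d}
Fix $0<q<1$ and $b>0$, and let $\sigma$ be sufficiently small. Let $n$ solve the problem at scale $\ell$, with original mass at most $M$ and $(K_0(1+M)+r_0^{-1})\ell\leq\sigma^5$. Assume that
\[
\|n(0)\|_\infty\leq b,\qquad\|n(0)-U\|_2\leq\sigma,\qquad\int_0^{t_q}\!\!\int_{B_{2\sigma^{-4}}}|u|\leq\sigma^3 .
\]
Then $n$ exists beyond $t_q$, it satisfies $\|n-N\|_2\leq K\sigma$ on $[0,t_q]$, and
\begin{equation}\label{eq:3dstep}
\|\mathcal R_qn(t_q)-U-\mathcal A_q(n(0)-U)\|_2\leq3q^{1/2}\sigma .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Energy estimate.}
Let $\widetilde N=\chi(\sigma^4x)N$ and $\phi=n-\widetilde N$. Then $\|N-\widetilde N\|_2\leq K\sigma^2$ and
\[
\partial_t\phi+u\cdot\nabla\phi-\Delta\phi=-u\cdot\nabla\widetilde N-\nabla\cdot\big(\widetilde{\mathcal B}\phi+\phi\nabla G\phi+F_1\big)+F_2,
\]
where
\[
\widetilde{\mathcal B}\phi=\phi\nabla G\widetilde N+\widetilde N\nabla\Gamma*\phi,\qquad F_1=\widetilde N\big(\nabla c-\nabla\Gamma*n+\nabla\Gamma*(\widetilde N-N)\big),
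\]
and $F_2$ collects the terms in which the cutoff is differentiated. By \eqref{eq:G2}, $\|F_1\|_2+\|F_2\|_2\leq K\sigma^2$. By \eqref{eq:G1},
\[
|\nabla G\widetilde N|\leq K\jb x^{-1},\qquad\|\widetilde{\mathcal B}\phi\|_2\leq K\|\phi\|_2,\qquad\|\phi\nabla G\phi\|_2\leq K\|\phi\|_2^{3/2}\|\phi\|_{H^1}^{1/2}.
\]
As long as $\|\phi\|_2\leq1$, estimate \eqref{eq:Moser} gives $\|\phi\|_\infty\leq K$. Test the equation with $\phi$. The term $u\cdot\nabla\phi$ drops out, and $\iint|\phi\,u\cdot\nabla\widetilde N|\leq K\sigma^3$. Gronwall's inequality and continuation give existence beyond $t_q$ and
\[
\sup_{[0,t_q]}\|\phi\|_2^2+\int_0^{t_q}\|\nabla\phi\|_2^2\leq K\sigma^2 .
\]

\noindent\textbf{Step 2. Comparison with the linearized evolution.}
Suppose that \eqref{eq:3dstep} fails along a sequence $\sigma_j\to0$, and put $z_j=\phi_j/\sigma_j$. In the weak equation for $z_j$ the flow enters through $n_ju_j/\sigma_j$, which tends to zero in $L^1_{\mathrm{loc}}$. Along a subsequence, $z_j(t)\rightharpoonup\zeta(t)$ in $L^2$ for every $t$, $\nabla z_j\rightharpoonup\nabla\zeta$ in $L^2_{t,x}$, and $z_j\to\zeta$ in $L^2_tL^2_{\mathrm{loc}}$. The fields $\nabla G\widetilde N_j$ decay uniformly and converge locally uniformly to $\nabla\Gamma*N$, and $\widetilde N_j\to N$ in $L^3$. Hence $\widetilde{\mathcal B}_jz_j\to\mathcal B\zeta$ strongly in $L^2_{t,x}$, and $\zeta$ solves \eqref{eq:lin}. By Step~1,
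\[
\|z_j(t_q)\|_2^2+2\iint|\nabla z_j|^2=\|z_j(0)\|_2^2+2\iint\mathcal B\zeta\cdot\nabla\zeta+o(1).
\]
Subtracting the energy identity for $\zeta$ and using weak lower semicontinuity, we get
\[
\limsup\|z_j(t_q)-\zeta(t_q)\|_2^2\leq\limsup\|z_j(0)\|_2^2-\|\zeta(0)\|_2^2\leq1 .
\]
The same argument applies to the solutions $\zeta_j$ of \eqref{eq:lin} with data $(n_j(0)-U)/\sigma_j$, which have the same weak limit $\zeta$. Thus $\limsup\|z_j(t_q)-\zeta_j(t_q)\|_2\leq2$. Applying $\mathcal R_q$ gives \eqref{eq:3dstep} for large $j$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:point} for $d=3$}
Choose $\varrho\in(2^{-\alpha/23},1)$ such that $\mathcal A_{1/2}$ has no spectrum on $\{|z|=\varrho\}$. Let $P$ be the spectral projection for $\{|z|>\varrho\}$. Its range $X$ is finite dimensional. For a large integer $m$, put $q=2^{-m}$ and $\mathcal A=\mathcal A_q$. Then $\Lambda=\mathcal A|_X$ is invertible, and
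\[
\|\mathcal A|_{\ker P}\|\leq\tfrac12\varrho^m,\qquad\|\Lambda^{-1}\|\leq\tfrac12\varrho^{-m},\qquad3q^{1/2}(1+\|P\|)\leq\tfrac18\varrho^m .
\]
Choose a linear map $\iota:X\to C_c^\infty(\R^3)$ with $(1+\|P\|)\|\iota\theta-\theta\|_2\leq\frac14\|\theta\|_2$. As before, choose $\sigma$, $\eps$ and $T_0$ small in this order, and work at scale $\sqrt T$. For $\theta\in D=\{\theta\in X:\|\theta\|_2\leq\sigma/4\}$, take
\[
n(0)=\chi(\sigma^4x)U+\iota\theta+n_b .
\]
The sum of the first two terms is nonnegative, and its mass in the original variables is $O(\sqrt T\sigma^{-4})$. The term $n_b$ completes the mass to $M$ as in Section~\ref{sec:2d}, and satisfies $\|n_b\|_2\leq KT^{1/4}$ and $\|n_b\|_\infty\leq KT$. Put
\[
\phi_k=\mathcal R_{q^k}n(1-q^{2k})-U,\qquad\sigma_k=\sigma\varrho^{mk},
\]
where $\mathcal R_1$ is the identity. Then $(1+\|P\|)\|\phi_0-\theta\|_2\leq\sigma/8$.

Let $\mathcal G_k$ be the set of $\theta$ whose solution exists beyond $1-q^{2k}$ and satisfies $\|\phi_j\|_2\leq\sigma_j$ for $j\leq k$. Define $\mathcal F_k$ in the same way with $\sigma_j/2$. We check by induction that, on $\mathcal G_k$, Lemma~\ref{lem:3d} applies at scale $\sqrt Tq^k$ from time $1-q^{2k}$ with parameter $\sigma_k$. The earlier steps give $\|n(t)\|_2\leq(1+\|U\|_2)(1-t)^{-1/4}$, so \eqref{eq:Moser} provides a bound $b$ independent of $k$. By \eqref{eq:Morrey2}, the integral of the flow is at most $32\eps q^{\alpha k}\sigma_k^{-20}\leq\sigma_k^3$, because $\varrho^{23}\geq2^{-\alpha}$. The restrictions on $\ell$ and on the radius in \eqref{eq:Morrey2} hold because $\varrho^5\geq\frac12$. Thus
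\begin{equation}\label{eq:3drec}
(1+\|P\|)\,\|\phi_{k+1}-\mathcal A\phi_k\|_2\leq\tfrac18\sigma_{k+1}\qquad\text{on }\mathcal G_k .
\end{equation}

As in Section~\ref{sec:2d}, $\mathcal F_k$ is closed and lies in the relative interior of $\mathcal G_k$. Apply Lemma~\ref{lem:shoot} with $\xi_k=P\phi_k$ and $r_k=P(\phi_{k+1}-\mathcal A\phi_k)$. By \eqref{eq:3drec}, the series in \eqref{eq:tail} has norm at most $\sigma_k/8$, so \eqref{eq:selfmap} holds. For the resulting $\theta$, induction with \eqref{eq:tail} and \eqref{eq:3drec} gives
\[
\|P\phi_k\|_2\leq\tfrac18\sigma_k,\qquad\|(1-P)\phi_k\|_2\leq\tfrac14\sigma_k,\qquad\theta\in\mathcal F_k
\]
for every $k$. During the $k$th step, the rescaled solution stays within $K\sigma_k$ of $N$ in $L^2$. Since $\sigma_k\to0$, Theorem~\ref{thm:point}(ii) follows. \qed

\begin{remark}[Integrable flows]\label{rem:L1}
Let $u\in L^1((0,1)\times\T^d)$ be divergence free and satisfy \eqref{eq:Morrey} with a smaller $\eps$. Mollify $u$ over backward parabolic cylinders. The mollified flows are bounded and satisfy \eqref{eq:Morrey} with $\eps$ multiplied by a constant. Their blow-up data lie in one compact finite-dimensional family, and all bounds in Sections~\ref{sec:2d} and~\ref{sec:3d} are uniform. Passing to the limit as in Appendix~\ref{app:local} gives a weakly continuous distributional solution with smooth datum, bounded on $[0,\tau]$ for each $\tau<T$, that has the properties in Theorem~\ref{thm:point}. So Theorem~\ref{thm:main}(i) extends to such flows, and in particular to all steady flows in $L^1(\T^d)$, without the assertion of uniqueness.
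\end{remark}

\section{A flow independent of the initial density}\label{sec:flow}
For $A>0$, define a flow on the time interval $[0,d+1)$ by
\[
V_A(t,x)=A\sin(2\pi x_{i+1})\,e_i\qquad\text{for }i-1\leq t<i,\quad i=1,\dots,d,
\]
where $x_{d+1}=x_1$, and $V_A=0$ for $t\geq d$. Let $S_A$ be the solution operator of $\partial_th+V_A\cdot\nabla h=\Delta h$ over $[0,d+1]$.

\begin{lemma}\label{lem:shear}
There is $\beta_0>0$ such that, for $A\geq\beta_0$, on $\R^d$ and on any torus of integer side $1/\ell$,
\[
\|S_Ah\|_2^2\leq\tfrac1{32}\|h\|_2^2+K(\beta_0/A+\ell)^d\|h\|_1^2 .
\]
On $\R^d$ one may take $\ell=0$.
\end{lemma}

\begin{proof}
Let $\mathcal H=-\partial_y^2+\mathrm i\beta\sin2\pi y$ on the line or on a circle of integer length. Wei \cite[Theorem~1.3]{Wei} proved that every m-accretive operator satisfies
\[
\|e^{-\mathcal H}\|\leq e^{\pi/2-\Psi},\qquad\Psi=\inf\{\|(\mathcal H-\mathrm i\lambda)h\|_2:\lambda\in\R,\ \|h\|_2=1\}.
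\]
Here $\Psi\to\infty$ as $|\beta|\to\infty$, uniformly in the length. To see this, let $b=\sin2\pi y-\lambda/\beta$, and suppose that $\|h\|_2=1$ and that $\psi=\|-h''+\mathrm i\beta bh\|_2$ stays bounded. Testing with $h$ and $bh$ gives $\|h'\|_2^2\leq\psi$ and $|\beta|\|bh\|_2^2\leq\psi\|bh\|_2+2\pi\sqrt\psi$. So $\|bh\|_2\to0$. The set $\{|b|<\rho\}$ meets each unit interval in measure at most $K\sqrt\rho$. Hence $1\leq\rho^{-2}\|bh\|_2^2+K\sqrt\rho\,(1+\psi)$, which is impossible for small $\rho$ and large $|\beta|$. We can therefore fix $\beta_0$ such that $\|e^{-\mathcal H}\|^2\leq(32d)^{-1}$ for $|\beta|\geq\beta_0$.

Let $\Pi_i$ be the Fourier projection onto $\{\operatorname{dist}(k_i,2\pi\mathbb Z)\geq\beta_0/A\}$. It commutes with the evolution, since $V_A$ shifts frequencies by multiples of $2\pi$. During the $i$th shear, $k_i$ is conserved and the operator $\mathcal H$ acts with $\beta=k_iA$. Hence $\|\Pi_iS_Ah\|_2^2\leq(32d)^{-1}\|h\|_2^2$. On the frequencies missed by every $\Pi_i$, we use the bound $|\widehat{S_Ah}(k)|\leq e^{-|k|^2}\|h\|_1$ given by the last unit of time. Parseval's identity completes the proof.
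\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Consider the problem at scale $\ell=2^{-j}$ with the flow $V_A$, where $A=A_0\ell^{-2(d-2)/d}$. The rescaled mass is at most $M\ell^{2-d}$. We claim that there are $\vartheta,A_0>0$ and $j_0$ such that, for $j\geq j_0$,
\begin{equation}\label{eq:cell}
\|n(0)\|_2\leq\vartheta\quad\Longrightarrow\quad\sup_{[0,d+1]}\|n\|_2\leq2\vartheta,\qquad\|n(d+1)\|_2\leq\vartheta/2 .
\end{equation}
By \eqref{eq:G1}, $\|\nabla c\|_4\leq K\|n\|_2^{1/2}$ if $d=2$, and $\|\nabla c\|_6\leq K\|n\|_2$ if $d=3$. As long as $\|n\|_2\leq1$, it follows that
\[
\frac d{dt}\|n\|_2^2+\|\nabla n\|_2^2\leq\|n\nabla c\|_2^2\leq K\|n\|_2\|n\|_{H^1}^2 .
\]
For small $\vartheta$ this gives the first bound in \eqref{eq:cell} and $\int_0^{d+1}\|n\nabla c\|_2^2\leq K\vartheta^3$. The energy estimate for the difference from the linear solution then gives $\|n(d+1)-S_An(0)\|_2\leq K\vartheta^{3/2}\leq\vartheta/4$. By Lemma~\ref{lem:shear},
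\[
\|S_An(0)\|_2^2\leq\tfrac1{32}\vartheta^2+KM^2\big(A_0^{-d}+\ell^{4-d}\big)\leq\tfrac1{16}\vartheta^2
\]
for large $A_0$ and $j_0$. This proves \eqref{eq:cell}.

Put $t_j=(d+1)4^{-j}/3$. For $j\geq j_0$ and $t_j\leq t<t_{j-1}$, define
\[
u(t,x)=2^jV_A\big(4^j(t-t_j),2^jx\big),\qquad A=A_0\,2^{2j(d-2)/d},
\]
and repeat the block $j=j_0$ periodically for later times. Then $\|u(t)\|_\infty\leq K\min\{t,1\}^{2/d-3/2}$, so $u$ is admissible.

Let $\nin$ be any datum of mass at most $M$. At time $t_j$, the $L^2$ norm at scale $2^{-j}$ equals $2^{-j(4-d)/2}\|n(t_j)\|_2$, which is at most $\vartheta$ for large $j$. Doubling the scale multiplies this norm by at most $2$. Hence \eqref{eq:cell} applies to every later block, and $\|n(t)\|_2$ is bounded. Proposition~\ref{prop:local} and \eqref{eq:Moser} show that the solution is global and bounded.
\end{proof}

\appendix
\section{Local existence and continuation}\label{app:local}
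\begin{proof}[Proof of Proposition~\ref{prop:local}]
\textbf{Step 1. Existence.}
Exhaust $\Omega$ by smooth domains $\Omega_h\Subset\Omega$, with $\Omega_h=\Omega$ for the torus. Mollify $u$ to obtain smooth divergence-free fields $u_h$ on $\overline{\Omega_h}$ that converge to $u$ in $L^1_{\mathrm{loc}}([0,\infty)\times\Omega)$. Solve the density equation on $\Omega_h$ with velocity $u_h$, Dirichlet conditions and $c=Gn_h$. By \eqref{eq:G1}, the usual contraction argument in $L^\infty$ gives a nonnegative solution with nonincreasing mass.

Inequality \eqref{eq:convex} holds for $n_h$. So these solutions exist for $t\leq(2\|\nin\|_\infty)^{-1}$, and they are bounded there in $L^\infty_t(L^1\cap L^\infty)\cap L^2_tH_0^1$. The functions $t\mapsto\int n_h\psi$ are equicontinuous for each $\psi\in C_c^\infty(\Omega)$. A subsequence therefore converges weakly at each time, and strongly in $L^2_tL^2_{\mathrm{loc}}$, to a distributional solution $n$. For positive times $\partial_tn\in L^2_tH^{-1}$, so $n$ is continuous in $L^2$. Continuity at $t=0$ follows from weak continuity and the bound $\|n(t)\|_2\leq e^{t\|\nin\|_\infty}\|\nin\|_2$.

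\noindent\textbf{Step 2. Uniqueness, continuation and stability.}
Let $z=n-\tilde n$ be the difference of two solutions. The transport term vanishes as in Lemma~\ref{lem:apriori}. Since $\|\nabla Gz\|_2\leq\|z\|_2$,
\[
\frac12\frac d{dt}\|z\|_2^2+\|\nabla z\|_2^2=\int(z\nabla Gn+\tilde n\nabla Gz)\cdot\nabla z\leq\big(\|\nabla Gn\|_\infty+\|\tilde n\|_\infty\big)\|z\|_2\|\nabla z\|_2 .
\]
Gronwall's inequality gives uniqueness. If $\|n\|_2$ is bounded, then so is $\|n\|_\infty$ by \eqref{eq:Moser}, and Step~1 extends the solution. Finally, \eqref{eq:Moser} bounds $\|\tilde n\|_\infty$ on $[0,\tau]$ as long as $\|z\|_2\leq1$. The same inequality and a continuity argument then give the statement on convergence.
\end{proof}

\end{document}
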